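\documentclass[reqno]{amsart}
\usepackage{mathpazo}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem*{clm*}{Claim}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

\title[Non-uniqueness on a product with $\mathbb Z$]
{Non-uniqueness on a product with \texorpdfstring{$\mathbb Z$}{Z},
without the lace expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of a theorem of Benjamini and Kozma: for a
suitable connected graph $G$ of bounded degree and subexponential growth,
$G\times\ZZ$ has infinitely many infinite clusters at its critical
probability.
\end{abstract}

\maketitle

There is an easy way to recognise non-uniqueness in bond percolation on a
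product $G\times\ZZ$. Suppose that the cluster of a point $(o,0)$ is infinite
with positive probability, but almost surely contains only finitely many points
of the line $\{o\}\times\ZZ$. The shift along $\ZZ$ is ergodic, so almost
surely infinitely many points of this line lie in infinite clusters, and each
cluster accounts for only finitely many of them. Hence there are infinitely
many infinite clusters.

An amenable transitive graph never has more than one infinite cluster, by the
argument of Burton and Keane \cite{BK89}. Sznitman asked whether amenability of
$G$ gives the same conclusion for $G\times\ZZ$. Benjamini and Kozma \cite{BK13}
showed that even subexponential growth does not, and the purpose of this note
is to give a simpler proof of their result.

\begin{thm}\label{thm:main}
One can find a connected graph $G$ of bounded degree, whose ball of radius $r$
around a fixed vertex has $e^{o(r)}$ vertices, such that percolation on
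$G\times\ZZ$ at $p_c(G\times\ZZ)$ almost surely produces infinitely many
infinite clusters.
\end{thm}

The graph in \cite{BK13} is a regular tree with obstacles inserted at a sparse
set of levels. The obstacles are long enough to make the growth subexponential,
and the branching between them makes up for the cost of crossing them. We keep
this design. We also keep the idea, which goes back to \cite[Theorem 4]{BS96},
of bounding clusters by counting walks on the tree.

The difficulty is to find the obstacles. They must be crossed with a
probability that decays subexponentially in their length, and yet they must not
spread a cluster over many heights. In \cite{BK13} they are copies of $\ZZ^d$
with $d$ large, and both properties are deduced from lace expansion estimates
for critical percolation \cite{H08,HHS03,HHS08}. The new ingredient here is
lemma \ref{lem:tame}, which produces finite obstacles by an extremal argument:
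among those that do not spread clusters, one with a nearly optimal exponential
rate can be improved, unless the optimal rate is zero. We need no upper bound
on critical connection probabilities in any lattice, not even the absence of
critical percolation in slabs \cite{DST16}. The proof also identifies the
critical point, a step which \cite{BK13} leaves to the reader. On the other
hand, it does not give the explicit growth bound $\exp(C\sqrt r\log r)$ enjoyed
by the graph of \cite{BK13}.

We use the following textbook facts \cite[Chapters 1 and 2]{G99}. Increasing
events are positively correlated, and so are decreasing events (Harris). The
probability that several prescribed connections are realised by edge-disjoint
open paths is at most the product of their probabilities (BK). Site percolation
on $\ZZ^2$ has an infinite cluster when its parameter is close to $1$. Finally,
if $F$ is a finite graph then $F\times\ZZ$ has no infinite cluster at any
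parameter below $1$.

\section*{Proof of theorem \ref{thm:main}}

\noindent In a product with $\ZZ$ we call the last coordinate the
\emph{height}, and $\{x\}\times\ZZ$ the \emph{line} of $x$. The letters $c$ and
$C$ stand for positive constants which never depend on $n$.

Let $K$ be the complete graph on $\{1,\dotsc,D\}$, and let $B_n$ be the product
of $K$ with the path $1,\dotsc,n$. A \emph{wire} of length $n$ is a connected
subgraph of $B_n$ containing the path $(1,1),\dotsc,(1,n)$. The ends of this
path are its left and right \emph{terminals}. The wire with a single vertex is
denoted by $\bullet$. Joining the right terminal of $W$ to the left terminal of
$W'$ by an edge gives a wire $WW'$. Let $s_q(W)$ be the probability, for
$q$-percolation on $W\times\ZZ$, that a given point on the line of the left
terminal is connected to the line of the right terminal.

\begin{lem}\label{lem:p}
If $D$ is large enough, there is a $p\in(0,\frac1{100}]$ such that
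\begin{enumerate}
\item[(i)] $s_p(B_n)\ge cn^{-2}$ for all $n$;
\item[(ii)] for each $q<p$ there are $c,C>0$ with $s_q(W)\le Ce^{-cn}$ for all
$n$ and all wires $W$ of length $n$.
\end{enumerate}
\end{lem}

Fix such $D$ and $p$. Percolation is at $p$ unless we say otherwise. Put
$t(W)=p\,s_p(W)$, the extra factor paying for the edge that leads into $W$.
Crossing $W$, choosing one of the points reached, and continuing from there on
fresh edges shows that
\begin{equation}\label{eq:super}
t(WW')\ge t(W)\,t(W').
\end{equation}
The \emph{terminal points} of $W$ are the points on the lines of its terminals.
Say that $W$ is \emph{tame} if, in percolation on $W\times\ZZ$, the cluster of
each terminal point contains on average at most $2$ terminal points. For
$\bullet$ this average is $\frac{1+p}{1-p}$, so $\bullet$ is tame.

\begin{lem}\label{lem:tame}
There are tame wires $V_n$ of length $n$, $n\ge2$, with $t(V_n)=e^{-o(n)}$.
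\end{lem}

We postpone the proofs of these two lemmas and build the graph. Let
$b=\lceil 2/p\rceil$ and let $T$ be the tree with root $o$ in which every
vertex has $b$ children. Define
\[
d_0=0,\qquad d_j=d_{j-1}+2+\big\lceil\log_2\big(1/t(V_{2^j})\big)\big\rceil .
\]
By lemma \ref{lem:tame}, $d_j=o(2^j)$. Replace each vertex $v$ of $T$ by a wire
$W_v$, which is a copy of $V_{2^j}$ if $v$ is in level $d_j$ for some $j\ge1$,
and is $\bullet$ otherwise. Whenever $v$ is a child of $u$, join the right
terminal of $W_u$ to the left terminal of $W_v$ by an edge. The result is our
graph $G$. It is connected and has bounded degree.

\subsection*{Subexponential growth}
Given $r\ge1$, choose $j$ with $r<2^j\le2r$. Going from $o$ beyond level $d_j$
takes at least $2^j$ steps. So the ball of radius $r$ around $o$ meets at most
$b^{d_j+1}$ wires, each with at most $D2^j$ vertices, and its volume is
$e^{o(r)}$.

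\subsection*{Existence}
We mark some vertices of $T$ as \emph{good}, and give each of them an
\emph{exit point} in the cluster of $(o,0)$. The root is good, with exit point
$(o,0)$. A child $v$ of a good vertex $u$ is good if the edge from the exit
point of $u$ into $W_v\times\ZZ$ is open, and its endpoint is connected inside
$W_v\times\ZZ$ to the line of the right terminal. The lowest point so reached
on that line is the exit point of $v$. These tests use disjoint sets of edges,
and succeed with probability $t(W_v)$ at whatever height they start. Thus the
good vertices are distributed as the cluster of the root in an independent site
percolation on $T$, and the usual second moment argument applies
\cite[Chapter 5]{LP16}.

Indeed, let $Z_d$ be the number of good vertices in level $d$, and
$m_d=\EE Z_d$. A level of $\bullet$'s multiplies $m_d$ by $bp\ge2$, and level
$d_j$ multiplies it by at least $t(V_{2^j})$. By the choice of $d_j$ we get
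$m_{d_j+i}\ge2^{j+i}$ for $0\le i<d_{j+1}-d_j$, so $\sum_d1/m_d\le4$. Sorting
pairs of vertices by the level $i$ of their last common ancestor,
\[
\EE Z_d^2\le\sum_{i=0}^d b^{2d-i}\,\frac{(m_d/b^d)^2}{m_i/b^i}
=m_d^2\sum_{i=0}^d\frac1{m_i}\le4m_d^2 .
\]
Hence $\PP(Z_d>0)\ge\frac14$ for all $d$, and the cluster of $(o,0)$ is
infinite with probability at least $\frac14$.

\subsection*{Non-uniqueness}
Tameness is used through the next lemma, which we state for a general tree
because we will also apply it to a path.

\begin{lem}\label{lem:walk}
Replace each vertex $v$ of a locally finite tree by a tame wire $W_v$, and each
edge $uv$ by an edge between a terminal of $W_u$ and a terminal of $W_v$.
Consider percolation on the product of this graph with $\ZZ$. Fix a walk
$v_0,\dotsc,v_k$ on the tree and a terminal point $x$ of $W_{v_0}$. Then the
expected number of terminal points of $W_{v_k}$ that are joined to $x$ by an
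open self-avoiding path whose sequence of visited wires is
$W_{v_0},\dotsc,W_{v_k}$ is at most $2(2p)^k$.
\end{lem}

\begin{proof}
Such a path splits into edge-disjoint pieces. These are a path, possibly
trivial, between terminal points $x_i$ and $y_i$ inside $W_{v_i}\times\ZZ$ for
each $0\le i\le k$, and the $k$ edges $y_ix_{i+1}$. Here $x_0=x$, and $x_{i+1}$
is determined by $y_i$ and the walk. By BK, the expectation is at most
\[
p^k\sum_{y_0,\dotsc,y_k}\ \prod_{i=0}^k
\PP(x_i\leftrightarrow y_i\text{ in }W_{v_i}\times\ZZ).
\]
Sum over $y_k$, then over $y_{k-1}$, and so on. By tameness each sum
contributes a factor of at most $2$.
\end{proof}

A $k$-step walk on $T$ from $o$ to level $d$ makes $(k+d)/2$ steps to a child,
so there are at most $2^kb^{(k+d)/2}$ such walks. Also
$4p\sqrt b\le4\sqrt{3p}<0.7$. Therefore the number $M_d$ of terminal points of
level $d$ wires in the cluster of $(o,0)$ satisfies
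\begin{equation}\label{eq:level}
\EE M_d\le2b^{d/2}\sum_{k\ge0}\big(4p\sqrt b\big)^k\le7b^{d/2}.
\end{equation}
Taking $d=0$, we see that the cluster of $(o,0)$ almost surely has finitely
many points on the line of $o$. By the remark which opens this note, there are
infinitely many infinite clusters at $p$.

\subsection*{Criticality}
Let $q<p$ and $j\ge1$. The wires up to level $d_j$ form a finite graph. So if
the cluster of $(o,0)$ at $q$ is infinite, then almost surely an open
self-avoiding path leads from $(o,0)$ to the right terminal line of a wire in
level $d_j$. Stop the path when it first reaches such a line, and cut it at its
last visit to the left terminal line of the same wire. The second piece crosses
this wire. By BK and \eqref{eq:level}, which holds at $q$ by monotonicity, the
cluster is infinite with probability at most
\[
7b^{d_j/2}\,s_q(V_{2^j}).
\]
This tends to $0$, by lemma \ref{lem:p}(ii) and since $d_j=o(2^j)$. Hence
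$p=p_c(G\times\ZZ)$, and the theorem follows from lemmas \ref{lem:p} and
\ref{lem:tame}.\qed

\begin{proof}[Proof of lemma \ref{lem:p}]
This is Hammersley's finite-size argument \cite{H57}, used to define a
threshold as in \cite{DT16}. We work in $K\times\ZZ^2$, and write $\vec0$ for
$(1,0,0)$. Let $\Lambda_n=K\times[-n,n]^2$ and
$\partial\Lambda_n=\Lambda_n\setminus\Lambda_{n-1}$, and put
\[
\varphi_n(q)=\sum_{y\in\partial\Lambda_n}
\PP_q(\vec0\leftrightarrow y\text{ in }\Lambda_n).
\]
Cutting a path at its first visit to $\partial\Lambda_n$ and applying BK gives
$\PP_q(\vec0\leftrightarrow\partial\Lambda_{n+m})\le
\varphi_n(q)\,\PP_q(\vec0\leftrightarrow\partial\Lambda_m)$. Let $Q$ be the set
of $q\in[0,1]$ with $\varphi_n(q)\ge1$ for all $n\ge1$. For $q\notin Q$,
iterating shows that $\PP_q(\vec0\leftrightarrow\partial\Lambda_m)$ decays
exponentially in $m$.

The set $Q$ is closed, as each $\varphi_n$ is a polynomial, and $0\notin Q$. To
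see that $\frac1{100}\in Q$ for large $D$, call a site of $\ZZ^2$ occupied if
its copy of $K$ is connected by its own open edges, and sends an open edge to
each of the copies to its north and east. Sites are occupied independently,
with a probability which, at $q=\frac1{100}$, tends to $1$ as $D\to\infty$. So
for large $D$ there is an infinite cluster, which rules out exponential decay.

Set $p=\min Q$. Part (ii) holds because
$s_q(W)\le\PP_q(\vec0\leftrightarrow\partial\Lambda_{n-1})$ for a wire of
length $n\ge2$. For (i), since $\varphi_n(p)\ge1$, one of the $8Dn$ points
$y\in\partial\Lambda_n$ is connected to $\vec0$ in $\Lambda_n$ with probability
at least $1/(8Dn)$. By symmetry we may assume $y\in K\times\{n\}\times\ZZ$.
After its last visit to $K\times\{0\}\times\ZZ$, a path from $\vec0$ to $y$ in
$\Lambda_n$ runs in $B_n\times\ZZ$, starting at one of the $D(2n+1)$ points of
$K\times\{1\}\times[-n,n]$. So one of these points, $x$, is connected to $y$ in
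$B_n\times\ZZ$ with probability at least $cn^{-2}$. The points $x$ and $y$ are
within one edge of the left and right terminal lines respectively, so Harris'
inequality gives $s_p(B_n)\ge p^2cn^{-2}$.
\end{proof}

\begin{proof}[Proof of lemma \ref{lem:tame}]
Define the \emph{rate} of a wire $W$ of length $n$ to be
$\frac1n\log(1/t(W))$, and let $\mu$ be the infimum of the rates of tame wires.
The plan is to show that $\mu=0$. Otherwise long tame wires are exponentially
hard to cross, so two of them can shield a copy of $B_m$ of proportional length
placed between them. Since $B_m$ costs almost nothing to cross, this lowers the
rate.

Fix a tame wire $H$, of length $\ell$ and rate $\nu$. Constants may now depend
on $H$. For $n\ge2$ let
\[
A_n=\bullet\,HH\dotsm H\bullet\dotsm\bullet
\]
have length $n$, with at least one $\bullet$ at each end and at most $\ell+1$
of them in all. By \eqref{eq:super}, $t(A_n)\ge ce^{-\nu n}$. A path carries at
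most $2^k$ walks of $k$ steps from a given vertex. So by lemma \ref{lem:walk},
the expected number of terminal points of $A_n$ in the cluster of one of them
is at most
\begin{equation}\label{eq:chain}
\frac{1+p}{1-p}+\sum_{k\ge1}2(4p)^k<\frac32,
\end{equation}
where the first term counts the paths which stay on their initial line. In
particular $A_n$ is tame. Let $V_n$ be a tame wire of length $n$ with the
smallest rate. The $\limsup$ of the rates of the $V_n$ is at most $\nu$, and
$H$ was arbitrary, so it is indeed enough to prove that $\mu=0$.

We need one more property of $A_n$. Lemma \ref{lem:walk} applies equally to the
two-sided infinite chain $\dotsm HHH\dotsm$. As $\sum_k(4p)^k<\infty$, almost
surely each cluster in the product of this chain with $\ZZ$ visits finitely
many copies of $H$, and is therefore finite. The chain is periodic and contains
every $A_n$. Hence there are $\varepsilon_h\to0$ such that, for all $n$ and all
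vertices $z$ of $A_n$,
\begin{equation}\label{eq:height}
\PP\big((z,0)\text{ is connected to height }h\text{ in }A_n\times\ZZ\big)
\le\varepsilon_h .
\end{equation}

Suppose now that $\mu>0$. Put $\delta=\mu/(8D)$, $m=\lfloor\delta n\rfloor$ and
$W=A_nB_mA_n$.

\begin{clm*}
$W$ is tame for all sufficiently large $n$.
\end{clm*}

Given the claim, the definition of $\mu$, \eqref{eq:super} and lemma
\ref{lem:p}(i) yield
\[
e^{-\mu(2n+m)}\ge t(W)\ge t(A_n)^2\,t(B_m)\ge cn^{-2}e^{-2\nu n}.
\]
Letting $n\to\infty$ we get $(2+\delta)\mu\le2\nu$. But $\delta$ does not
depend on $H$, and $\nu$ can be taken arbitrarily close to $\mu$. This is a
contradiction.

It remains to prove the claim. Fix $h\ge1$ with
$(1-\varepsilon_h)^{2D}\ge e^{-\mu/8}$. Say that the layer $W\times[0,h]$ is
\emph{blocked} if no open path inside it joins its bottom to its top. This
happens whenever the following three decreasing events occur:
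\begin{itemize}
\item the $2(h+1)$ edges of the layer between $B_m$ and the copies of $A_n$ are
closed;
\item the $Dm$ edges between $B_m\times\{0\}$ and $B_m\times\{1\}$ are closed;
\item the event in \eqref{eq:height} fails for each of the at most $2Dn$
vertices of the two copies of $A_n$.
\end{itemize}
By Harris' inequality, and since $1-p\ge1/e$, the probability $\beta$ that the
layer is blocked satisfies
\[
\beta\ge(1-p)^{2(h+1)+Dm}(1-\varepsilon_h)^{2Dn}\ge ce^{-\mu n/4}.
\]

Let $x$ be a terminal point of $W$ at height $0$, and $N$ the number of
terminal points of $W$ in its cluster. The translates of the layer by multiples
of $h+1$ are blocked independently, and the cluster cannot pass a blocked one,
upwards or downwards. So $N\le2(h+1)(\xi+\xi')$, where $\xi$ and $\xi'$ are
geometric variables with mean $1/\beta$. It follows that
\[
\EE N^2\le C\beta^{-2}\le Ce^{\mu n/2}.
\]
Let $E$ be the event that $x$ is connected, within its own copy of
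$A_n\times\ZZ$, to the line of the other terminal of that copy. Both $A_n$ and
its mirror image are tame, so $\PP(E)\le e^{-\mu n}/p$ by the definition of
$\mu$. When $E$ fails, the cluster of $x$ does not leave that copy. Hence, by
\eqref{eq:chain} and Cauchy--Schwarz,
\[
\EE N\le\tfrac32+\EE[N\mathbf 1_E]\le\tfrac32+\sqrt{\EE N^2\cdot\PP(E)}
\le\tfrac32+Ce^{-\mu n/4},
\]
which is below $2$ for large $n$. This proves the claim and the lemma.
\end{proof}

\end{document}
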